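# Quantum W\*-superrigidity with an arbitrary base, and relative rigidity of all finite simple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donvil and Vaes characterized quantum W\*-superrigidity of co-induced left-right Bernoulli quantum groups when the base is amenable and the acting group is weakly amenable and biexact with amenable centralizers. We remove the amenability assumption on the base and allow all nonamenable free products as acting groups. Consequently, every countable torsion-free group embeds in a finitely generated quantum W\*-superrigid group. We also prove that every finite simple group is rigid relative to its automorphism group, answering a question of Donvil and Vaes. Thus the universal cover of every nonabelian finite simple group yields a quantum W\*-superrigid quantum group.

## 1. Introduction

Groups are countable, tracial von Neumann algebras have separable predual, and $\otimes$ is the von Neumann tensor product. We use the terminology of [DV25].

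A compact quantum group $(M,\Delta)$ is *quantum W\*-superrigid* if every compact quantum group $(Q,\Delta_Q)$ with $Q\cong M$ as von Neumann algebras is isomorphic to $(M,\Delta)$. It is *strictly* so if every $*$-isomorphism $M\to Q$ has the form $\operatorname{Ad}v\circ\pi_0\circ\lambda_\omega$. Here $\pi_0$ is a quantum group isomorphism, and $\lambda_\omega=(\omega\otimes\mathrm{id})\Delta$ is translation by a character $\omega$ of the Hopf $*$-algebra.

Let $\beta$ be an action of a group $\Gamma$ by automorphisms of a Kac type compact quantum group $(B,\Delta_B)$, with $B\neq\mathbb C$. The group $G=\Gamma\times\Gamma$ acts on the set $\Gamma$ by $(g,h)\cdot k=gkh^{-1}$. It acts on the infinite tensor power $A=B^\Gamma$ by
$$\sigma_{(g,h)}(\pi_k(b))=\pi_{gkh^{-1}}(\beta_g(b)),$$
where $\pi_k$ is the embedding as the $k$-th factor. The crossed product $M=A\rtimes G$ is a compact quantum group, with $\Delta\pi_k=(\pi_k\otimes\pi_k)\Delta_B$ and $\Delta(u_g)=u_g\otimes u_g$.

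Consider all trace preserving equivariant $*$-isomorphisms $\pi:B\to B'$, where $\beta'$ is an action of $\Gamma$ on another Kac type compact quantum group $B'$.

- $B$ is *rigid relative to $\beta$* if, whenever such a $\pi$ exists, there are a quantum group isomorphism $\pi_0:B\to B'$ and $\zeta\in\operatorname{Aut}\Gamma$ with $\pi_0\beta_g=\beta'_{\zeta(g)}\pi_0$.
- $B$ is *strictly rigid relative to $\beta$* if every such $\pi$ equals $\pi_0\lambda_\omega$, with $\pi_0$ a quantum group isomorphism and $\omega$ a $\beta$-invariant character. This implies rigidity.

### Previous results

Let $\mathcal C$ be the class of nonamenable, weakly amenable, biexact groups whose nontrivial elements have amenable centralizers. Donvil and Vaes [DV25, Theorem 4.2] proved Theorem 1 below when **$B$ is amenable and $\Gamma\in\mathcal C$**. Their main result [DV25, Theorem B] deduces quantum W\*-superrigidity in two cases:

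1. $B=L(\Lambda)$ and $\Gamma=\Lambda*\mathbb Z$, where $\Lambda$ is torsion-free, icc and amenable.
2. $B=L^\infty(K)$ and $\Gamma$ is free, where $K$ is $\mathbb T^n$, $\mathrm{SL}_n(\mathbb F_q)$ or $\mathbb F_q^n\rtimes\mathrm{SL}_n(\mathbb F_q)$ with $n\ge3$, or $\mathrm{SL}_2(\mathbb F_p)$ with $p$ prime, or the double cover of an alternating group, with finitely many exceptions.

They leave open the case $K=\mathrm{SL}_2(\mathbb F_q)$ [DV25, Remark 4.3]. They also ask whether every finite simple group is rigid relative to its automorphism group [DV25, Question 3.13]. I know of no later improvement of these results.

Among ordinary groups, W\*-superrigidity was discovered in [IPV13], and was established for left-right wreath products in [BV14, DV24]. The construction of [IPV13] embeds every group in a W\*-superrigid group, but these wreath products are not quantum W\*-superrigid [DV25, Corollary 2.14]. Chifan, Diaz-Arias and Drimbe [CDD21] treat nonamenable bases. Their W\*-superrigidity theorems require $\Gamma$ to be biexact and weakly amenable with property (T), and they compare only with other groups.

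### New results

Let $\mathcal D$ consist of

- all icc, nonamenable, weakly amenable, biexact groups, and
- all free products $\Sigma_1*\Sigma_2$ with $|\Sigma_1|\ge2$ and $|\Sigma_2|\geq3$.

Then $\mathcal C\subset\mathcal D$, and every group in $\mathcal D$ is icc.

**Theorem 1.** *Let $\Gamma\in\mathcal D$, let $B\neq\mathbb C$ be any Kac type compact quantum group, and assume $\ker\beta\ne\{e\}$. The following are equivalent.*

(i) *$(M,\Delta)$ is quantum W\*-superrigid.*

(ii) *If $(Q,\Delta_Q)$ is a compact quantum group and $Q\cong pMp$ for a nonzero projection $p\in M$, then $p=1$ and $(Q,\Delta_Q)\cong(M,\Delta)$.*

(iii) *The following three conditions hold:*

- (a) *$\Gamma$ is torsion-free;*
- (b) *every unitary 2-cocycle on $B$ is a coboundary, and every unitary bicharacter on $B$ equals $1$;*
- (c) *$B$ is rigid relative to $\beta$.*

*If (a) and (b) hold and $B$ is strictly rigid relative to $\beta$, then $(M,\Delta)$ is strictly quantum W\*-superrigid.*

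In particular, the word "amenable" can be deleted from [DV25, Theorem B(i)].

**Corollary 2.** *Let $\Lambda\ne\{e\}$ be any torsion-free icc group. Let $\Gamma=\Lambda*\mathbb Z$ act on $\Lambda$, with $\Lambda$ acting by conjugation and $\mathbb Z$ acting trivially. Then the co-induced group $\Lambda^{(\Gamma)}\rtimes(\Gamma\times\Gamma)$ is strictly quantum W\*-superrigid. Hence every countable torsion-free group embeds in a finitely generated, strictly quantum W\*-superrigid group.*

The next theorem answers [DV25, Question 3.13], the case of groups of prime order being trivial. Its proof uses the classification of finite simple groups.

**Theorem 3.** *Let $K$ be a finite direct product of nonabelian finite simple groups, or a finite direct product of universal covers of such groups. Let $\pi:K\to\Lambda$ be a bijection onto a group such that $\pi\alpha\pi^{-1}\in\operatorname{Aut}\Lambda$ for all $\alpha\in\operatorname{Inn}K$. Then there is a group isomorphism $\varphi:K\to\Lambda$ such that $\varphi\alpha\varphi^{-1}=\pi\alpha\pi^{-1}$ whenever $\alpha\in\operatorname{Aut}K$ and $\pi\alpha\pi^{-1}\in\operatorname{Aut}\Lambda$.*

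**Corollary 4.** *Let $K$ be a nontrivial finite direct product of finite quasisimple groups, and let $B=L^\infty(K)$. Let $\Gamma\in\mathcal D$ be torsion-free and assume $\beta(\Gamma)\supset\operatorname{Inn}K$. Then $(M,\Delta)$ is quantum W\*-superrigid if and only if $K$ has trivial Schur multiplier.*

This settles $\mathrm{SL}_2(\mathbb F_q)$: superrigidity holds for all $q\notin\{2,3,4,9\}$. It also gives an example for every simple group of Lie type and every sporadic group.

The proof of Theorem 1 follows the comultiplication strategy of [IPV13, BV14, PV22, DV24, DV25]. There are two main new ingredients. An invariant mean argument locates the image of $A$ without any amenability assumption (Section 5, Step 1). A height theorem with no weak mixing hypothesis (Proposition 3.1) then recovers the group unitaries.

## 2. Preliminaries

### Intertwining and relative amenability

Let $(\mathcal M,\tau)$ be tracial, and let $P\subset\mathcal M$ and $Q\subset q\mathcal Mq$ be unital subalgebras. Write $Q\lessdot P$ if $q\langle\mathcal M,e_P\rangle q$ carries a nonzero $Q$-central positive functional that is normal on $q\mathcal Mq$. Popa's relation $Q\prec P$ means that such a functional can be chosen normal.

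For either relation, it suffices that the functional be invariant under conjugation by a group of unitaries generating $Q$. By averaging, a finite index subgroup of that group also suffices. We use the following standard facts.

**(F1)** [Po06, §2], [Va08, §3]. The relation $Q\prec P$ is equivalent to each of the following.

- The bimodule $qL^2(\mathcal M)\otimes_PL^2(\mathcal M)q$ has a nonzero $Q$-central vector.
- There are projections $f\in Q$ and $r\in P$, a normal unital homomorphism $\theta:fQf\to rPr$, and a nonzero partial isometry $V\in f\mathcal Mr$ with $xV=V\theta(x)$.

We always take $r$ to be the support of $E_P(V^*V)$. Then, for $P_0\subset P$, the relation $\theta(fQf)\prec_PP_0$ implies $Q\prec P_0$.

Given a group of unitaries generating $Q$, one has $Q\not\prec P_i$ for $i=1,\dots,m$ if and only if the group contains a sequence $v_k$ with $\|E_{P_i}(xv_ky)\|_2\to0$ for all $i$ and all $x,y\in\mathcal M$.

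**(F2)** [OP10, §2], [DHI19, §2]. The relation $Q\lessdot P$ holds if and only if $Qz$ is amenable relative to $P$ for some nonzero projection $z\in Q'\cap q\mathcal Mq$. One can choose $z$ to commute with the normalizer of $Q$.

If $P_1,P_2$ form a commuting square and $P_1$ is regular, then amenability relative to both implies amenability relative to $P_1\cap P_2$ [PV14a, Proposition 2.7].

Now let $\mathcal M=\mathcal A\rtimes H$. For $X\subset H$, let $\Pi_X$ be the projection onto the closed span of $\{\mathcal Au_s:s\in X\}$. For $\Sigma<H$, call a bounded subset of $L^2(\mathcal M)$ *$\Sigma$-tight* if $\Pi_{F\Sigma}\to\mathrm{id}$ uniformly on it as the finite set $F$ increases to $H$. An algebra is $\Sigma$-tight if its unit ball is. A set that is tight for two subgroups is tight for their intersection. If $\Sigma$ is normal, products of $\Sigma$-tight sets bounded in operator norm are $\Sigma$-tight.

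**(F3)** [Va13, §2]. Let $\mathcal G$ be a group of unitaries generating $Q$. Then $Q\prec\mathcal A\rtimes\Sigma$ if and only if $\mathcal G\xi$ is $\Sigma$-tight for some nonzero $\xi\in qL^2(\mathcal M)$.

Suppose $\Sigma$ is normal. Then there is a largest projection $z=z_\Sigma(Q)\in Q'\cap q\mathcal Mq$ such that $Qz$, or equivalently $\mathcal Gz$, is $\Sigma$-tight. It commutes with the normalizer of $Q$. Moreover, $Qz$ is amenable relative to $\mathcal A\rtimes\Sigma$, and $Q(q-z)\not\prec\mathcal A\rtimes\Sigma$.

The following lemma is in the spirit of [BV14, §2].

**Lemma 2.1.** *Let $\Sigma_0<\Sigma<H$ with $\Sigma_0$ normal in $H$, and put $P=\mathcal A\rtimes\Sigma$. Let $Q\subset q\mathcal Mq$ be $\Sigma_0$-tight, and let $\mathcal G<\mathcal U(q\mathcal Mq)$ normalize $Q$. If $\mathcal G''\lessdot P$, then $(Q\cup\mathcal G)''\lessdot P$. The same holds for $\prec$.*

*Proof.* Put $\mathcal N=q\langle\mathcal M,e_P\rangle q$. For finite $F\subset H$, let $T_F$ be the element of least $\|\cdot\|_{2,\operatorname{Tr}}$ in the closed convex hull of $\{u^*\Pi_{F\Sigma}u:u\in\mathcal U(Q)\}$. Then $T_F\in Q'\cap\mathcal N$, $0\le T_F\le q$ and $\operatorname{Tr}T_F\le|F|$. Since $\mathcal U(Q)x$ is $\Sigma_0$-tight for every $x\in\mathcal M$, we have $T_F\to q$ weakly. So $\operatorname{Tr}$ is semifinite on $Q'\cap\mathcal N$.

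Let $E:\mathcal N\to Q'\cap\mathcal N$ be the normal trace preserving expectation. By uniqueness, $E\circ\operatorname{Ad}u=E$ for $u\in\mathcal U(Q)$, and $E$ commutes with $\operatorname{Ad}\mathcal G$. The first property and normality show that $E$ agrees with $E_{Q'\cap q\mathcal Mq}$ on $q\mathcal Mq$. Hence, if a functional $\phi$ witnesses the hypothesis, then $\phi\circ E$ witnesses the conclusion. ∎

### The class $\mathcal D$

For $\Gamma\in\mathcal D$, put $\mathcal S=\{\{e\}\}$ in the biexact case and $\mathcal S=\{\Sigma_1,\Sigma_2\}$ in the free product case. No member of $\mathcal S$ is co-amenable in $\Gamma$. In the second case this holds because the kernel of $\Gamma\to\Sigma_1\times\Sigma_2$ is a nonabelian free group acting freely on $\Gamma/\Sigma_i$.

Let $\mathcal M=R\rtimes\Gamma$ be a tracial crossed product. Call $Q\subset q\mathcal Mq$ *large* if $Q\lessdot R\rtimes\Sigma$ fails for every $\Sigma\in\mathcal S$. A nonzero amenable algebra is never large. Write $z(Q)=z_{\{e\}}(Q)$.

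**Lemma 2.2.**

(a) *If $Q\not\prec R$ and $\mathcal N_{q\mathcal Mq}(Q)''$ is large, then $Q$ is large.*

(b) *If $Q_1,Q_2\subset q\mathcal Mq$ commute and $Q_1\vee Q_2$ is large, then $z(Q_1)+z(Q_2)=q$. Both projections are central in $(Q_1\vee Q_2)'\cap q\mathcal Mq$.*

(c) *Let $\Lambda<\Gamma$ be nontrivial and normalized by a finite index subgroup of $\Gamma$. Then $\Lambda$ is relatively icc: every $g\in\Gamma\setminus\{e\}$ has an infinite $\Lambda$-conjugacy class.*

*Proof.* (a) Suppose that a subalgebra $Q_0$ is amenable relative to $R\rtimes\Sigma$ for some $\Sigma\in\mathcal S$, and that $Q_0\not\prec R$. In the biexact case, its normalizer is amenable relative to $R$ [PV14b, Theorem 1.4]. In the free product case, its normalizer is amenable relative to $R$ or intertwines into some $R\rtimes\Sigma_i$ [Va14, Theorem A]. If $Q$ were not large, we could apply this to the corner $Q_0=Qz$ given by (F2) and obtain a contradiction.

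(b) Centrality follows from (F3). The corner $(Q_1\vee Q_2)z(Q_1)z(Q_2)$ is $\{e\}$-tight, so it is zero by largeness.

Suppose $r=q-z(Q_1)-z(Q_2)\neq0$. Then $Q_ir\not\prec R$ for $i=1,2$, and $Q_2r$ is large by (a). By [BO08, Corollary F.14], $Q_1r$ contains an abelian subalgebra $C$ with $C\not\prec R$. Since $C$ commutes with $Q_2r$, part (a) makes $C$ large, which is absurd.

(c) Take $R=\mathbb C$. Finite index subgroups of $\Gamma$ generate large algebras. The group $\Lambda$ is infinite because $\Gamma$ is icc. By (a), $L(\Lambda)$ is large, and hence so is $L(\Lambda_0)$ for every finite index $\Lambda_0<\Lambda$.

Let $C<\Gamma$ consist of the elements with finite $\Lambda$-conjugacy class. Each finitely generated $C_0<C$ commutes with some such $\Lambda_0$. By (a), $L(C_0)$ has no diffuse abelian subalgebra, so $C_0$ is finite. Thus $C$ is amenable and normalized by a finite index subgroup of $\Gamma$. By (a) it is finite, and therefore trivial. ∎

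## 3. A height theorem without weak mixing

For $v=\sum_sv(s)u_s\in L(H)$, the *height* of $v$ is $h(v)=\max_s|v(s)|$. The next result is [KV17, Theorem 4.1], itself an extension of [IPV13, Theorem 3.1], with the weak mixing hypothesis removed.

**Proposition 3.1.** *Let $p\in L(H)$ be a nonzero projection and let $\mathcal G<\mathcal U(pL(H)p)$. Assume that $\inf_{v\in\mathcal G}h(v)>0$, and that $\mathcal G''\not\prec L(C_H(s))$ for all $s\ne e$. Then $p=1$, and $w^*\mathcal Gw\subset\mathbb T\{u_s:s\in H\}$ for some unitary $w\in L(H)$.*

*Proof.* Identify Hilbert–Schmidt operators on $\ell^2(H)$ with their matrices in $\ell^2(H\times H)$. Then $T\mapsto vTv^*$ is left multiplication by $v\otimes\bar v$, where $\bar v=\sum_s\overline{v(s)}u_s$. Tightness for the diagonal subgroup means uniform approximability by matrices supported in a band $\{(x,y):xy^{-1}\in F\}$, with $F$ finite.

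Let $\mathcal V$ be the set of Hilbert–Schmidt operators $T=pTp$ such that $\{vTv^*:v\in\mathcal G\}$ is tight in this sense. Products and adjoints of band matrices are band matrices. So $\mathcal V$ is a $*$-algebra, closed in Hilbert–Schmidt norm. It is normalized by $\mathcal G$ and by the right regular representation $\rho$.

The expectation of $v\otimes\bar v$ onto the algebra of the diagonal subgroup has squared 2-norm $\sum_s|v(s)|^4\ge h(v)^4$. Hence $\mathcal V\ne0$, by (F1) and (F3).

We claim that
$$\langle T\rho_s,S\rangle=0\qquad(S,T\in\mathcal V,\ s\ne e).\tag{1}$$
By (F1), choose $v_k\in\mathcal G$ with $\Pi_{F'C_H(s)}v_k\to0$ strongly for all finite $F'$. The left side of (1) equals $\langle v_kTv_k^*\rho_s,v_kSv_k^*\rangle$. Up to an error that is uniformly small for large finite $F$, these two matrices are supported in $\{xsy^{-1}\in F\}$ and $\{xy^{-1}\in F\}$ respectively. On the intersection we have $xsx^{-1}\in FF^{-1}$, so $x\in F'C_H(s)$ for a fixed finite set $F'$. Since $\Pi_{F'C_H(s)}v_kS\to0$ in Hilbert–Schmidt norm, (1) follows.

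As $\mathcal V$ consists of compact operators, its weak closure $\mathcal B$ is a direct sum of type I factors of finite multiplicity. By Kaplansky density, $\mathcal V$ contains every finite rank element of $\mathcal B$. The commuting groups $\mathcal G$ and $\rho(H)$ permute the minimal central projections of $\mathcal B$.

Fix such a projection $z$, with stabilizer $H_z<H$, and write $\mathcal Bz=B(\mathcal K)\otimes1_m$. For $s\in H_z$ we can write $\rho_sz=U_s\otimes U'_s$. Let $f\in B(\mathcal K)$ be a rank one projection. Applying (1) to $T=fU_s^*\otimes1$ and $S=f\otimes1$ gives $\operatorname{Tr}U'_s=0$ for $s\ne e$. Since $U'$ is a projective representation, the matrices $U'_s$ are pairwise orthogonal in $M_m(\mathbb C)$. So $H_z$ is finite.

The projection $\tilde z=\sum_{s\in H/H_z}\rho_sz\rho_s^*$ belongs to $L(H)$ and satisfies
$$\operatorname{rank}(z)/|H_z|=\tau(\tilde z)\le\tau(p).\tag{2}$$
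All projections in the $\mathcal G$-orbit of $z$ have the same finite rank and the same stabilizer in $H$. Distinct $H$-orbits give orthogonal projections $\tilde z$. Therefore the $\mathcal G$-orbit meets only finitely many $H$-orbits. Choose representatives $z_1,\dots,z_l$ of them inside the $\mathcal G$-orbit.

Every $vzv^*$ equals some $\rho_tz_j\rho_t^*$, and comparing stabilizers gives $t\in N_H(H_z)$. Hence $\mathcal G\xi$ is $N_H(H_z)$-tight for every $\xi$ in the range of $z$. A finite index subgroup of $N_H(H_z)$ centralizes $H_z$. By (F3) and our hypothesis, $H_z=\{e\}$.

Now (2) shows that $z$ has rank one and that $p=\tilde z=1$. If $\xi$ is a unit vector in the range of $z$, then $(\rho_s\xi)_{s\in H}$ is an orthonormal basis. So $\xi=w\delta_e$ for a unitary $w\in L(H)$. Each $v\in\mathcal G$ maps $\xi$ to a multiple of some $\rho_s\xi$, which proves the proposition. ∎

## 4. The tensor length deformation

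We adapt the deformation of [Io07] and arguments from [Po06, Po08], [IPV13, §4] and [BV14, §3]. We give proofs because our actions are co-induced and the base is arbitrary.

In this section $\Gamma$ is icc, and $\beta$ is any trace preserving action on a tracial algebra $B$. Let $D<G$ be the diagonal subgroup, which is the stabilizer of $e\in\Gamma$. Let $N$ be a finite factor, and put
$$\mathcal M=N\otimes M,\qquad P=N\otimes(A\rtimes D).$$

Call an $\mathcal M$-bimodule $\mathcal H$ *supported* if $\mathcal H=\bigoplus_F\mathcal H_F$, where $F$ runs over the nonempty finite subsets of $\Gamma$, each $\mathcal H_F$ is an $(N\otimes A)$-$\mathcal M$-subbimodule, and $u_g\mathcal H_F=\mathcal H_{gF}$.

**Lemma 4.1.** *If $\mathcal H$ is supported, there is a normal unital completely positive map $\Psi:\langle\mathcal M,e_P\rangle\to B(\mathcal H)$ that extends the left action and whose range commutes with the right action. In particular, if $q\mathcal Hq$ has a nonzero $Q$-central vector, then $Q\prec P$.*

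*Proof.* The space $\mathcal K=\bigoplus_{F\ni e}\mathcal H_F$ is a $P$-$\mathcal M$-bimodule, and
$$L^2(\mathcal M)\otimes_P\mathcal K\cong\bigoplus_{i\in\Gamma}\bigoplus_{F\ni i}\mathcal H_F.$$
Sending $\xi\in\mathcal H_F$ to $|F|^{-1/2}(\xi)_{i\in F}$ defines a bimodular isometry $W$ into this space. Put $\Psi(T)=W^*(T\otimes1)W$. For a central vector $\xi$, the functional $\langle\Psi(\cdot)\xi,\xi\rangle$ is normal and $Q$-central. ∎

Let $\tilde B=B*L(\mathbb Z)$, with the action $\beta*\mathrm{id}$. Form $\tilde A=\tilde B^\Gamma$ and $\tilde{\mathcal M}=N\otimes(\tilde A\rtimes G)$. Write the generator of $L(\mathbb Z)$ as $e^{ia}$, with $a$ uniformly distributed on $[-\pi,\pi]$. Applying $\operatorname{Ad}e^{ita}$ in every tensor factor defines $\alpha_t\in\operatorname{Aut}\tilde{\mathcal M}$, which fixes $N\otimes L(G)$. Likewise, $a\mapsto-a$ defines an involution $\kappa$ that fixes $\mathcal M$ and satisfies $\kappa\alpha_t=\alpha_{-t}\kappa$.

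For $b\in B$ of trace zero,
$$E_B(e^{ita}be^{-ita})=\mu_tb,\qquad \mu_t=\Big(\frac{\sin\pi t}{\pi t}\Big)^2.$$
In particular, $E_{\mathcal M}\alpha_1=E_{N\otimes L(G)}$ on $\mathcal M$.

The following bimodules are supported:

- $\mathcal H^1=L^2(\tilde{\mathcal M})\ominus L^2(\mathcal M)$.
- $\mathcal H^2=L^2(\tilde{\mathcal M})\ominus\overline{\operatorname{span}}\,\mathcal M\alpha_1(\mathcal M)$, with right action through $\alpha_1$.
- $\mathcal H^3=L^2(\mathcal M)\ominus L^2(N\otimes L(G))$, as a bimodule over $N\otimes L(G)$, the algebra with base $\mathbb C$.

To see this, consider in each tensor factor the subspace $L^2(B)$, respectively $\overline{\operatorname{span}}\,Be^{ia}Be^{-ia}$, respectively $\mathbb C1$. Let $F$ record the positions at which an elementary tensor lies in the orthogonal complement of that subspace.

Call a bounded subset of $\mathcal M$ *$\alpha$-rigid* if $\alpha_t\to\mathrm{id}$ uniformly on it in $\|\cdot\|_2$ as $t\to0$.

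**Lemma 4.2.** *Let $Q\subset q\mathcal Mq$.*

(a) *If $Q\lessdot P$ fails, then the unit ball of $Q'\cap q\mathcal Mq$ is $\alpha$-rigid.*

(b) *Suppose $Q$ is a II$_1$ factor generated by an $\alpha$-rigid group of unitaries, and $Q\not\prec P$. Then $uQzu^*\subset N\otimes L(G)$ for some nonzero projection $z\in Q'\cap q\mathcal Mq$ and some unitary $u\in\mathcal M$.*

(c) *Suppose $\mathcal U(Q)$ is $\alpha$-rigid, $Q\prec N\otimes A$ and $Q\not\prec N\otimes1$. Then $Q'\cap q\mathcal Mq\prec P$.*

*Proof.* (a) For $x\in\mathcal M$ and $\xi=\alpha_t(x)-E_{\mathcal M}\alpha_t(x)$, we have $\|\alpha_{2t}(x)-x\|_2=\|\xi-\kappa(\xi)\|_2\le2\|\xi\|_2$.

Suppose the conclusion fails. Then there are $t_k\to0$ and contractions $x_k\in Q'\cap q\mathcal Mq$ whose associated vectors $\xi_k\in\mathcal H^1$ have norms bounded below. These vectors are asymptotically $Q$-central. They satisfy $\|q\xi_k-\xi_k\|_2\to0$ and $\|y\xi_k\|_2\le2\|y\|_2$ for $y\in\mathcal M$. A limit point of the functionals $\langle\Psi(\cdot)\xi_k,\xi_k\rangle$ then shows that $Q\lessdot P$.

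For (b) and (c), let $y_t$ be the element of least 2-norm in the closed convex hull of the elements $v\alpha_t(v^*)$, with $v$ in the given group. Then $xy_t=y_t\alpha_t(x)$ for $x\in Q$, and $\|y_t-q\|_2\to0$.

(b) For some $t=2^{-m}$, polar decomposition gives a nonzero partial isometry $y\in q\tilde{\mathcal M}\alpha_t(q)$ with $xy=y\alpha_t(x)$. Lemma 4.1 for $\mathcal H^1$ gives $yy^*\in\mathcal M$. So $\alpha_t(\kappa(y^*)y)$ is a nonzero partial isometry with the same property at time $2t$. By iteration we reach $t=1$.

By Lemma 4.1 for $\mathcal H^2$, the resulting $Q$-central vector lies in
$$\overline{\operatorname{span}}\,\mathcal M\alpha_1(\mathcal M)\cong L^2(\mathcal M)\otimes_{N\otimes L(G)}L^2(\mathcal M).$$
Thus $Q\prec N\otimes L(G)$.

Take $f,\theta,V$ as in (F1). Then $\theta(fQf)\not\prec N\otimes L(D)$ inside $N\otimes L(G)$. Lemma 4.1 for $\mathcal H^3$ gives $V^*V\in N\otimes L(G)$, and therefore $V^*QV\subset N\otimes L(G)$. Write $VV^*=fz$ with $z\in Q'\cap q\mathcal Mq$. Since $Q$ and $N\otimes L(G)$ are II$_1$ factors, we may shrink $f$ to the first projection of a system of matrix units in $Q$ and extend $V^*$ along these matrix units. This gives $u$.

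(c) Take $\theta:fQf\to r(N\otimes A)r$ and $V$ as in (F1). Fix $t\in(0,1)$ so small that $y=E_{N\otimes\tilde A}(V^*y_t\alpha_t(V))$ is nonzero. Then $\|y\|\le1$, and $cy=y\alpha_t(c)$ for all $c\in\theta(fQf)$.

For finite $F\subset\Gamma$, put $y_F=E_{N\otimes\tilde B^F}(y)$. Expand a unitary $c\in\theta(fQf)$ as $\sum_wc_w\otimes w$, with $c_w\in N\otimes B^F$. Here $w$ runs over a tensor product orthonormal basis of $L^2(B^{\Gamma\setminus F})$ consisting of bounded elements and containing $1$. If $|w|$ is the number of nontrivial entries of $w$, then
$$\langle cy_F,y_F\alpha_t(c)\rangle=\sum_w\mu_t^{|w|}\langle c_wy_F,y_F\alpha_t(c_w)\rangle.$$
Applying Cauchy–Schwarz to the terms with $w\ne1$ gives
$$\|y\|_2^2-2\|y-y_F\|_2\le\|E_{N\otimes B^F}(c)\|_2+\mu_t\|y\|_2^2.$$
Since $\mu_t<1$, for large $F$ this bounds $\|E_{N\otimes B^F}(c)\|_2$ below, uniformly in $c$. Hence $Q\prec N\otimes B^F$.

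Choose $F$ minimal with $Q\prec N\otimes B^F$. By hypothesis $F\ne\emptyset$. Take new $\theta,V$ for this intertwining. By (F1), there are unitaries $c_k$ in the image of $\theta$ with
$$\|E_{N\otimes B^{F'}}(xc_kx')\|_2\to0\qquad(F'\subsetneq F,\ x,x'\in N\otimes B^F).$$
Checking on elementary tensors, we get $\|E_{N\otimes B^{gF}}(xc_kx')\|_2\to0$ for all $x,x'\in N\otimes A$ whenever $gF\ne F$.

If $\sum_gd_gu_g\in r\mathcal Mr$ commutes with every $c_k$, then $c_kd_g=d_g\sigma_g(c_k)$. Hence $\|d_g\|_2^2\le\|E_{N\otimes B^{gF}}(d_g^*c_kd_g)\|_2$, and $d_g=0$ unless $gF=F$. Therefore
$$V^*(Q'\cap q\mathcal Mq)V\subset N\otimes(A\rtimes G_F),$$
where $G_F$ is the setwise stabilizer of $F$. A finite index subgroup of $G_F$ is conjugate into $D$, which proves (c). ∎

## 5. Classification of embeddings

Fix $\Gamma\in\mathcal D$. Construct $M_0=A_0\rtimes G$ and $M=A\rtimes G$ from trace preserving actions $\beta_0,\beta$ on arbitrary tracial algebras $B_0,B\ne\mathbb C$. Assume $\ker\beta_0\ne\{e\}$.

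We use the following elementary fact [DV25, Lemma 4.6].

**(W)** Let $\delta,\delta':\Sigma\to G^m$ be homomorphisms with relatively icc images. Suppose $0\neq X\in M^{\otimes m}$ and $u_{\delta(s)}Xu_{\delta'(s)}^*\in\mathbb TX$ for all $s$. Then $\delta$ and $\delta'$ are conjugate. If $\delta=\delta'$, then $X$ lies in the tensor product of the copies of $B$ at the positions with finite $\delta(\Sigma)$-orbit.

In particular, $M$ is a II$_1$ factor.

Let $n\in\{1,2\}$, $H=G^n$ and $\mathcal M=M^{\otimes n}=A^{\otimes n}\rtimes H$. Choosing a tensor *leg*, we write $\mathcal M=N\otimes M$. Call a normal unital embedding $\psi:M_0\to q\mathcal Mq$ *admissible* if the following hold for every leg.

- **(A1)** $\psi(Q)\not\prec N\otimes1$ for every diffuse $Q\subset M_0$.
- **(A2)** For $P\subset M$, the relation $\psi(M_0)\lessdot N\otimes P$ implies $M\lessdot P$. The same holds for $\prec$.

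Isomorphisms $M_0\to M$ are admissible. An automorphism of $G$ is *symmetric* if it has the form $\gamma\times\gamma$, possibly composed with the flip.

**Theorem 5.1.** *If $\psi$ is admissible, then $q=1$. After a unitary conjugacy,*
$$\psi(u_g)=\chi(g)\,u_{\delta_1(g)}\otimes\dots\otimes u_{\delta_n(g)},\qquad\psi(\pi_e(B_0))\subset\pi_e(B)^{\otimes n},$$
*where $\chi$ is a character of $G$ and the $\delta_k$ are symmetric automorphisms.*

*Proof.* Let $\Sigma<G$. Restricting functionals to $\ell^\infty(G/\Sigma)$ shows that $M\lessdot A\rtimes\Sigma$ forces $\Sigma$ to be co-amenable, and that $M\prec A\rtimes\Sigma$ forces $\Sigma$ to have finite index.

Each of the $2n$ copies of $\Gamma$ in $H$ gives a decomposition $\mathcal M=R\rtimes\Gamma$. By (A2), $\psi(M_0)$ is large in each of them.

**Step 1: $\psi(A_0)$ is $\{e\}$-tight in $A^{\otimes n}\rtimes H$.**

It suffices to prove that $z(\psi(A_0))=q$ in each decomposition $R\rtimes\Gamma$. Suppose $q'=q-z(\psi(A_0))\ne0$. This projection commutes with $\psi(M_0)$, so we can put $\psi'=\psi(\cdot)q'$. By Lemma 2.2(a), $\psi'(A_0)$ is large.

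For $J\subset\Gamma$, put $z_J=z(\psi'(B_0^J))$ and $m_J=q'-z_J$. By Lemma 2.2(b), these projections all commute, and $m_J=z_{\Gamma\setminus J}$.

Let $J,J'$ be disjoint. Then $z_{J\cup J'}=z_Jz_{J'}$ by (F3). Also $m_J=z_{\Gamma\setminus J}\le z_{J'}$, so $m_Jm_{J'}=0$. Thus $m_{J\cup J'}=m_J+m_{J'}$. Moreover, $m_\Gamma=q'$ and $m_{gJ}=\psi(u_g)m_J\psi(u_g)^*$. So $J\mapsto\tau(m_J)/\tau(q')$ is an invariant mean on $\Gamma$, a contradiction.

Step 1, Lemma 2.1 and (A2) give, for every leg and every $\Sigma<G$,
$$\begin{aligned}\psi(L(G))\lessdot N\otimes(A\rtimes\Sigma)&\ \Longrightarrow\ \Sigma\text{ is co-amenable in }G,\\ \psi(L(G))\prec N\otimes(A\rtimes\Sigma)&\ \Longrightarrow\ [G:\Sigma]<\infty.\end{aligned}\tag{3}$$
Put $\Gamma_1=\Gamma\times\{e\}$ and $\Gamma_2=\{e\}\times\Gamma$. None of $D,\Gamma_1,\Gamma_2$ is co-amenable in $G$.

**Step 2: distributing the copies of $\Gamma$.**

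By (3), $\psi(L(G))$ is large in all $2n$ decompositions. Apply Lemma 2.2(b) in each of them to $\psi(L(\Gamma_1))$ and $\psi(L(\Gamma_2))$. Choose one of the two resulting projections from each decomposition, so that their product $z$ is nonzero. Then $z$ commutes with $\psi(L(G))$. We obtain a partition $H=H_1\times H_2$ of the $2n$ copies of $\Gamma$ such that
$$Q_i:=\psi(L(\Gamma_i))z\quad\text{is }H_i\text{-tight}.$$

Fix a leg, and let $G=G_1\times G_2$ be the induced partition in that leg. Put $P=N\otimes(A\rtimes D)$.

Suppose that $G_1$ is trivial. Then $Q_1\prec N\otimes A$. The relation $Q_2\lessdot P$ fails, since by Lemma 2.1 it would give $Q_1\vee Q_2\lessdot P$, contradicting (3). So $\mathcal U(Q_1)$ is $\alpha$-rigid by Lemma 4.2(a). Then (A1) and Lemma 4.2(c) give $Q_2\prec P$, a contradiction. By symmetry, we conclude that $\{G_1,G_2\}=\{\Gamma_1,\Gamma_2\}$.

Next suppose that $Q_1\lessdot P$. The algebra $Q_1$ is amenable relative to the regular subalgebra $N\otimes(A\rtimes G_1)$, and $G_1\cap D$ is trivial. So (F2) gives $Q_1\lessdot N\otimes A$. Lemma 2.1, applied with $Q=Q_2$, gives $Q_1\vee Q_2\lessdot N\otimes(A\rtimes G_2)$. This contradicts (3). By symmetry, $Q_i\lessdot P$ fails for both $i$.

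**Step 3: conjugating into $L(H)$.**

Put $v_g=\psi(u_g)z$. By Step 2 and Lemma 4.2(a), the group $\{v_g:g\in G\}$ is $\alpha$-rigid in every leg. This property and the tightness statements above survive unitary conjugacy and shrinking $z$.

By (3), Lemma 4.2(b) applies in the last leg. If $n=2$, apply it again in the first leg, inside $M\otimes L(G)$. After conjugating $\psi$ and shrinking $z$, we may assume that $z$ and all $v_g$ lie in $L(H)$.

**Step 4: $\inf_gh(v_g)>0$.**

Let $\mathcal K=(L^2(M)\ominus L^2(L(G)))^{\otimes n}$. The projection $P_{\mathcal K}$ onto $\mathcal K$ is $L(H)$-bimodular and commutes with every $\Pi_X$.

We first show that $\xi:=P_{\mathcal K}(z\psi(a)z)\ne0$ for some $a\in A_0$. Otherwise $z\psi(M_0)z\perp\mathcal K$. Then every $x\in z\psi(M_0)z$ satisfies $\|x\|_2\le\sum_k\|E_k(x)\|_2$, where $E_k$ is the expectation onto $N\otimes L(G)$ for the $k$-th leg.

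Since $A$ is diffuse, $M\not\prec L(G)$. So (A2) and (F1) give unitaries $w_j\in\psi(M_0)$ with $\|zuw_ju'z\|_2\to0$ for all unitaries $u,u'\in\psi(M_0)$. Equivalently,
$$\tau\big((u^*zu)\,w_j\,(u'zu'^*)\,w_j^*\big)\to0.$$
Averaging over $u$ and $u'$ gives $\tau(c^2)=0$, where $c=E_{\psi(M_0)'\cap q\mathcal Mq}(z)$. This is absurd, since $\tau(c)=\tau(z)>0$.

Fix such a $\xi$. The vectors $v_g\xi v_g^*=P_{\mathcal K}(z\psi(\sigma_g(a))z)$ have constant nonzero norm, and they form an $\{e\}$-tight set by Step 1. It therefore suffices to show that $h(v_{g_j})\to0$ would imply
$$\|\Pi_{\{l\}}(v_{g_j}\eta v_{g_j}^*)\|_2\to0\qquad(\eta\in\mathcal K,\ l\in H).\tag{4}$$

We may take $\eta=bu_t$ with $b=b_1\otimes\dots\otimes b_n$, where each $b_k\in B^F$ has trace zero and $F\subset\Gamma$ is finite. For $v=v_g$, the $l$-th Fourier coefficient of $v\eta v^*$ is
$$\sum_sc_s\sigma_s(b),\qquad c_s=v(s)\overline{v(l^{-1}st)},\qquad\sum_s|c_s|\le1.$$
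Let $Y=\{y\in H:y_kF\cap F\ne\emptyset\text{ for all }k\}$. Then $\sigma_s(b)\perp\sigma_{s'}(b)$ unless $s'\in sY$. Hence
$$\|\Pi_{\{l\}}(v\eta v^*)\|_2^2\le\|b\|_2^2\,\sup_s\sum_{s'\in sY}|c_{s'}|\le\|b\|_2^2\,\sup_s\|\Pi_{sY}v\|_2.\tag{5}$$

The set $Y$ is a finite union of two-sided translates of $D^n$. By Step 2, every such translate $X$ is the graph of a bijection $H_1\to H_2$.

Fix $\varepsilon>0$. Since $Q_i$ is $H_i$-tight, there is an $m$ such that every $v_g$ is within $\varepsilon$ in 2-norm of a sum $v'$ of $m$ elementary tensors of contractions in $L(H_1)\otimes L(H_2)$. To see this, approximate the $Q_1$-factor of $v_g$ first, and then approximate the $Q_2$-factor more finely. Cauchy–Schwarz gives $\sum_{s\in X}|v'(s)|\le m$. Thus
$$\|\Pi_Xv_g\|_2^2\le\varepsilon+m\,h(v_g),$$
uniformly in $X$ and $g$. Together with (5), this proves (4).

**Step 5: conclusion.**

Centralizers of nontrivial elements have infinite index in $G$. By (3) and Step 4, Proposition 3.1 applies to $\{v_g\}$. So $z=q=1$, and after a unitary conjugacy $\psi(u_g)=\chi(g)u_{\delta(g)}$, for a character $\chi$ and a homomorphism $\delta=(\delta_k):G\to H$.

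Fix a leg $k$. By (A1), the kernel of $\delta_k$ is finite, hence trivial. By (3), its image has finite index. By tightness, the projection of $\delta_k(\Gamma_2)$ to $G_1$ is finite. So the projection of $\delta_k(\Gamma_1)$ to $G_1$ has finite index. These two projections commute and $G_1$ is icc, so the finite one is trivial. By symmetry, $\delta_k(\Gamma_i)\subset G_i$ for both $i$.

Thus $\delta_k(g,h)$ equals $(\gamma(g),\gamma'(h))$ or $(\gamma(h),\gamma'(g))$, where $\gamma,\gamma'$ are injective endomorphisms of $\Gamma$ with finite index images.

Put $\Lambda=\ker\beta_0$. By Lemma 2.2(c), $\gamma(\Lambda)$ and $\gamma'(\Lambda)$ are relatively icc. The algebra $\pi_e(B_0)$ commutes with $u_{(g,g)}$ for $g\in\Lambda$. So (W) gives $\psi(\pi_e(B_0))\subset\bigotimes_kB^{I_k}$, where
$$I_k=\{i\in\Gamma:\ \{\gamma(g)i\gamma'(g)^{-1}:g\in\Lambda\}\text{ is finite}\}.$$

If $I_k$ were empty, then $\psi(A_0)\subset N\otimes1$, contradicting (A1). If $i,j\in I_k$, then $ij^{-1}$ has a finite $\gamma(\Lambda)$-conjugacy class, so $i=j$. Hence $I_k=\{i\}$. Since $\Lambda$ is normal, $\delta_k(D)$ fixes $i$. Conjugating by $u_{(e,i)}$ in this leg, we arrange that $i=e$, and then $\gamma=\gamma'$.

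Finally, put $\Sigma=\gamma(\Gamma)$ and $P_0=B^\Sigma\rtimes(\Sigma\times\Sigma)$. We have $\psi(M_0)\subset N\otimes P_0$, so $M\prec P_0$ by (A2). By (W), $P_0'\cap M=\mathbb C$, so $P_0$ has finite index in $M$. If $\Sigma\ne\Gamma$, then $B^{\Gamma\setminus\Sigma}$ is infinite dimensional and the index is infinite. So $\gamma$ is surjective. ∎

## 6. Proofs of Theorem 1 and Corollary 2

**Lemma 6.1.** *Let $\Delta_1$ make $pMp$ a compact quantum group. Amplify it to an embedding $\psi:M\to q(M\otimes M)q$, where $\tau(q)=\tau(p)$. Then $\psi$ is admissible.*

*Proof.* The quantum group is of Kac type, because $pMp$ has a faithful normal trace [So05, Proposition A.1]. It suffices to treat the second leg, since the first is handled by the opposite comultiplication.

By [DV25, Lemma 4.5(i)] and amplification, the $\psi(M)$-$(M\otimes1)$-bimodule $qL^2(M\otimes M)$ is contained in a multiple of the coarse bimodule. This gives (A1).

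For (A2), let $\phi$ be a functional on $q(M\otimes\langle M,e_P\rangle)q$ witnessing $\psi(M)\lessdot M\otimes P$. Put $\omega(T)=\phi(p\otimes T)$ for $T\in p\langle M,e_P\rangle p$. Then $\omega\neq0$, because $\phi\circ\psi$ is a nonzero trace on $M$.

Let $X$ be a finite dimensional unitary corepresentation of $(pMp,\Delta_1)$. Its contragredient is also unitary, so
$$p\otimes X_{ij}=\sum_k(X_{ki}^*\otimes p)\Delta_1(X_{kj})=\sum_k\Delta_1(X_{kj})(X_{ki}^*\otimes p).$$
Therefore
$$\omega(TX_{ij})=\sum_k\phi\big((X_{ki}^*\otimes T)\Delta_1(X_{kj})\big)=\sum_k\phi\big(\Delta_1(X_{kj})(X_{ki}^*\otimes T)\big)=\omega(X_{ij}T).$$
These coefficients span a dense $*$-subalgebra, and $\omega$ is normal on $pMp$. So $\omega$ is $pMp$-central. Since $M$ is a factor, $M\lessdot P$. If $\phi$ is normal, then so is $\omega$, and $M\prec P$. ∎

We quote three results on cocycles from [DV25]. None of them has an amenability hypothesis.

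- **(Q1)** A unitary that satisfies the 2-cocycle identity up to a scalar is a 2-cocycle. A 2-cocycle twist of a Kac type compact quantum group is again one. These results are due to De Commer; see [DV25, Lemma 2.12, Proposition 2.5(iii)].
- **(Q2)** Condition (b) holds if and only if all unitary 2-cocycles on $A$ are coboundaries. If $G$ is torsion-free, every unitary 2-cocycle on $M$ is cohomologous to one on $A$ [DV25, Propositions 2.9 and 2.8(i)].
- **(Q3)** Suppose that every automorphism of $M$, after an inner perturbation, maps $u_g$ to $\chi(g)u_{\delta(g)}$ for a character $\chi$ and some $\delta\in\operatorname{Aut}G$. If $(M,\Delta)$ is quantum W\*-superrigid, then all unitary 2-cocycles on $A$ and on $L(G)$ are coboundaries. The latter fails if $G$ contains $C\times C$ for a nontrivial finite cyclic group $C$ [DV25, Propositions 2.15 and 2.13].

*Proof of Theorem 1.* We follow the deduction in [DV25, §4.2], with Theorem 5.1 as the new input. The implication (ii) ⇒ (i) is trivial.

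**(iii) ⇒ (ii).** Transport $\Delta_Q$ to a comultiplication $\Delta_1$ on $pMp$. By Lemma 6.1 and Theorem 5.1, we have $p=1$, and $\Phi=\operatorname{Ad}\Omega\circ\Delta_1$ has the form given in Theorem 5.1 for some unitary $\Omega$. The unitary
$$X=(1\otimes\Omega)\,(\mathrm{id}\otimes\Delta_1)(\Omega)\,(\Delta_1\otimes\mathrm{id})(\Omega^*)\,(\Omega^*\otimes1)$$
conjugates $(\Phi\otimes\mathrm{id})\Phi$ to $(\mathrm{id}\otimes\Phi)\Phi$.

By (W), the homomorphisms $(\delta_1^2,\delta_2\delta_1,\delta_2)$ and $(\delta_1,\delta_1\delta_2,\delta_2^2)$ are conjugate. So each $\delta_k$ is inner. Being symmetric, it is conjugation by an element of $D$. Modifying $\Omega$ by these elements, we may assume that $\delta_1=\delta_2=\mathrm{id}$. Then $X$ is scalar by (W). By (Q1), $\Omega$ is a 2-cocycle and $(M,\Phi)$ is a Kac type compact quantum group.

The restriction of $\Phi$ to $\pi_e(B)$ defines a Kac type compact quantum group $(B,\Phi_0)$, on which $\beta$ acts by quantum group automorphisms. By (c), there are an isomorphism $\pi_0:(B,\Delta_B)\to(B,\Phi_0)$ and $\zeta\in\operatorname{Aut}\Gamma$ with $\pi_0\beta_g=\beta_{\zeta(g)}\pi_0$. Writing $\bar\zeta=\zeta\times\zeta$, the formulas
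$$\Theta(\pi_k(b))=\pi_{\zeta(k)}(\pi_0(b)),\qquad\Theta(u_g)=\chi(\bar\zeta(g))\,u_{\bar\zeta(g)}$$
define a quantum group isomorphism $\Theta:(M,\Delta)\to(M,\Phi)$.

By (a), (b) and (Q2), the 2-cocycle $\Omega^*$ of $(M,\Phi)$ is a coboundary, say $\Omega^*=(v\otimes v)\Phi(v^*)$. Then $\operatorname{Ad}v\circ\Theta$ is a quantum group isomorphism $(M,\Delta)\to(M,\Delta_1)$.

**The strict statement.** Apply strict rigidity to $\mathrm{id}:(B,\Delta_B)\to(B,\Phi_0)$. We can then take $\zeta=\mathrm{id}$ and $\pi_0=\lambda_\omega$, for a $\beta$-invariant character $\omega$. So $\Theta$ is translation by the character that equals $\omega$ on each tensor factor and $\chi$ on $G$. The required decomposition is $\mathrm{id}=\operatorname{Ad}v^*\circ(\operatorname{Ad}v\circ\Theta)\circ\Theta^{-1}$.

**(i) ⇒ (iii).** Theorem 5.1 with $n=1$ verifies the hypothesis of (Q3). Conditions (a) and (b) now follow from (Q2) and (Q3).

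For (c), take $(B',\beta')$ as in the definition of relative rigidity, and build $(M',\Delta')$ from it. Then $M\cong M'$, so (i) gives a quantum group isomorphism $\Theta_0:M\to M'$. Choose $v$ such that $\Theta=\operatorname{Ad}v\circ\Theta_0$ has the form given in Theorem 5.1.

The unitary $\Delta'(v)(v^*\otimes v^*)$ commutes up to scalars with every $u_g\otimes u_g$. It is scalar by (W), so $\Theta$ is also a quantum group isomorphism. We have $\Theta(\pi_e(B))\subset\pi_e(B')$, with equality because $\Theta$ is onto. Moreover, $\Theta(u_{(g,g)})\in\mathbb Tu_{(\zeta(g),\zeta(g))}$ for some $\zeta\in\operatorname{Aut}\Gamma$. The restriction of $\Theta$ to $\pi_e(B)$ is the required $\pi_0$. ∎

*Proof of Corollary 2.* The group $\Gamma=\Lambda*\mathbb Z$ is torsion-free and belongs to $\mathcal D$, and $\mathbb Z\subset\ker\beta$. For every torsion-free $\Lambda$, condition (b) holds for $L(\Lambda)$ [DV25, Lemma 3.17(ii)]. For every icc $\Lambda$, the quantum group $L(\Lambda)$ is strictly rigid relative to conjugation [DV25, Theorem 3.6]. So Theorem 1 applies.

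A countable torsion-free group embeds in a nontrivial two-generated torsion-free group $\Lambda_1$ [HNN49]. Take $\Lambda=\Lambda_1*\mathbb Z$. The co-induced group contains $\Lambda$, and it is generated by $\Gamma\times\Gamma$ and one copy of $\Lambda$. ∎

## 7. Finite groups

We use three consequences of the classification. Let $S$ be a nonabelian finite simple group.

- **(S1)** $\operatorname{Out}S$ is solvable (Schreier's conjecture).
- **(S2)** $S$ has a nontrivial cyclic Sylow subgroup [KLST90].
- **(S3)** In the universal cover of $S$, every central element of prime order is a commutator.

Fact (S3) follows from Blau's theorem [Bl94]. By that theorem, a central element of prime order in a finite quasisimple group is a commutator, except possibly when it has order 2, the simple quotient is $\mathrm{PSL}_3(4)$, and the center is noncyclic.

It remains to treat the three central involutions of the universal cover of $\mathrm{PSL}_3(4)$. The central involution of a double cover is a commutator. It lifts to a central commutator $[x,y]$ of even order in the universal cover. Since $[x,y]^k=[x^k,y]$, one of the three involutions is a commutator. An outer automorphism of order 3 permutes them transitively [ATLAS], so all three are commutators.

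**Lemma 7.1.** *Let $S$ act by automorphisms on a finite group $\Lambda$, and put $C=C_\Lambda(S)$. Let $R$ be a nontrivial cyclic Sylow $r$-subgroup of $S$. Assume*
$$|\Lambda:C|=|S|,\qquad|\Lambda:C_\Lambda(R)|=|S:C_S(R)|.$$
*Then $N=[\Lambda,S]$ is quasisimple, $S$ acts faithfully on $N$ with image $\operatorname{Inn}N$, and $[N,C]=1$.*

*Proof.* Work in the semidirect product $\Lambda S$. The normal closure of $S$ is $X=NS$. It is perfect, because it is generated by perfect subgroups. Write $|R|=r^a$.

**Step 1: $r$ divides $|N|$.** Suppose not. Every coset of $N$ in $\Lambda$ is $R$-invariant and has size prime to $r$, so it contains a fixed point of $R$. Hence
$$|\Lambda:C_\Lambda(R)|=|N:C_N(R)|\equiv1\pmod r.$$
By Sylow's theorem, $|S:C_S(R)|\equiv|N_S(R):C_S(R)|\pmod r$. The last index divides $r-1$, because $R$ is a cyclic Sylow subgroup. It exceeds 1 by Burnside's normal complement theorem. This contradicts the hypothesis.

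**Step 2: $S$ acts nontrivially on a chief factor $V=\Lambda_1/\Lambda_2$ of $\Lambda S$, with $\Lambda_1\le\Lambda$ and $r$ dividing $|V|$.** Otherwise $X$ centralizes all such chief factors. Then $N$ has a normal series whose factors are central or of order prime to $r$. So $N$ has a normal $r$-complement. By Step 1, some chief factor $N/N_1$ of $\Lambda S$ is then an $r$-group. But now $X/N_1\cong(N/N_1)\times S$ is not perfect, a contradiction.

**Step 3: $V\cong S$ and $\Lambda_2\le C$.** We have
$$|S|=|\Lambda:C|=|\Lambda:\Lambda_1C|\cdot|\Lambda_1:(\Lambda_1\cap C)\Lambda_2|\cdot|\Lambda_2:\Lambda_2\cap C|.\tag{6}$$
The middle factor is a multiple of $|V:C_V(S)|$. So $|V:C_V(S)|$ divides $|S|$.

Suppose $V$ is abelian. Then $V/C_V(S)$ is an $\mathbb F_r$-vector space of dimension at most $a$. Since $S$ is perfect, it acts nontrivially on this space, and hence faithfully. But a matrix of order $r^a$ in characteristic $r$ has size greater than $r^{a-1}\ge a$. This is impossible.

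So $V=T^m$, where $T$ is nonabelian simple and $r$ divides $|T|$. Suppose $S$ has an orbit of length $l>1$ on the factors. Then $l\ge5$ and $l\ge r^a\geq2^a$. Also $|T|^{l-1}$ divides $|V:C_V(S)|$, so $l\le a+1$. These inequalities are incompatible. Thus $S$ normalizes each factor.

By (S1), $S$ acts on $V$ by conjugation through an embedding $\iota:S\to V$. Since $\iota(S)\times C_V(S)\le V$, equation (6) forces
$$V=\iota(S)\times C_V(S),\qquad\Lambda=\Lambda_1C,\qquad\Lambda_2\le C.$$
The subgroup $\iota(S)=[V,S]$ is normalized by $\Lambda_1$, $C$ and $S$. Since $V$ is a chief factor, $V=\iota(S)$.

**Step 4: conclusion.** By Step 3, $N\le\Lambda_1$ and $N\Lambda_2=\Lambda_1$. The group $S$ centralizes the normal subgroup $\Lambda_2$, and hence so does $X$. So $N$ is a central extension of $S$ by $N\cap\Lambda_2$.

In particular, $N=N'(N\cap\Lambda_2)$, so $S$ acts trivially on $N/N'$. Since $X$ is perfect, $N=N'$. Thus $N$ is quasisimple.

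An automorphism of a perfect group is determined by its action on the central quotient. Therefore $S$ acts on $N$ as $\operatorname{Inn}N$, and any automorphism of $N$ commuting with $S$ is trivial. This gives $[N,C]=1$. ∎

*Proof of Theorem 3.* Write $K=\prod_iK_i$ and $S_i=\operatorname{Inn}K_i$. Through $\pi$, the group $\operatorname{Inn}K=\prod_iS_i$ acts on $\Lambda$ by automorphisms. Every subgroup of $\operatorname{Inn}K$ has the same number of fixed points in $K$ and in $\Lambda$. In particular, $C=C_\Lambda(\operatorname{Inn}K)$ has order $|Z(K)|$.

By (S2), choose a nontrivial cyclic Sylow $r$-subgroup $R<S_i$. The $r$-part of the Schur multiplier of $S_i$ embeds in the multiplier of $R$, which is trivial. So $r$ does not divide $|Z(K_i)|$, and consequently $|K:C_K(R)|=|S_i:C_{S_i}(R)|$. Also $|K:C_K(S_i)|=|S_i|$. Thus Lemma 7.1 applies to the action of $S_i$ on $\Lambda$.

Put $N_i=[\Lambda,S_i]$. For $j\ne i$, the group $S_j$ preserves $N_i$ and commutes with $\operatorname{Inn}N_i$, so it acts trivially on $N_i$. By the last assertion of Lemma 7.1, $[N_i,N_j]=1$.

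There are surjections $\varphi_i:K_i\to N_i$ lifting the identifications $S_i\cong\operatorname{Inn}N_i$. For universal covers, this is the universal property. For simple factors, it holds because $Z(N_i)\le C=\{e\}$. Their product $\varphi:K\to\Lambda$ is an $\operatorname{Inn}K$-equivariant homomorphism with central kernel $W$.

We have $\varphi(K)\cap C=\varphi(Z(K))$, so comparing orders gives $\Lambda=\varphi(K)C$. As an $\operatorname{Inn}K$-set, $\Lambda$ is therefore a disjoint union of $|W|$ copies of $K/W$. Counting the fixed points of $\operatorname{Ad}x$, for $x\in K$, gives
$$|C_K(x)|=|W|\,|C_{K/W}(xW)|=|\{y\in K:[x,y]\in W\}|.$$
So $W$ contains no nontrivial commutator. By (S3), applied in each factor, every central element of prime order in $K$ is a commutator. Hence $W$ is trivial and $\varphi$ is an isomorphism.

Finally, suppose that $\alpha\in\operatorname{Aut}K$ and $\pi\alpha\pi^{-1}\in\operatorname{Aut}\Lambda$. Put $\alpha'=\varphi^{-1}\pi\alpha\pi^{-1}\varphi$. The permutation $\varphi^{-1}\pi$ commutes with $\operatorname{Inn}K$. So $\alpha$ and $\alpha'$ induce the same automorphism of $\operatorname{Inn}K=K/Z(K)$. Since $K$ is perfect, $\alpha'=\alpha$. ∎

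*Proof of Corollary 4.* The kernel of $\beta$ is nontrivial because $\operatorname{Aut}K$ is finite. A compact quantum group whose von Neumann algebra is isomorphic to $L^\infty(K)$ is the function algebra of a finite group. So Theorem 3 gives condition (c), with $\zeta=\mathrm{id}$. For a finite perfect group, condition (b) holds exactly when the Schur multiplier is trivial [DV25, Remark 3.16]. Now apply Theorem 1. ∎
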